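\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qed}{\Box}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\N}{{\rm N}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Std}{{\rm Std}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\con}[1]{{\sf #1}}
\newcommand{\sk}{\con{s}}
\newcommand{\kk}{\con{k}}

\begin{document}

\title{Setoids, toposes and dependent choice:\\
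a completeness theorem for propositions-as-types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bishop's sets are represented in Martin-L\"of type theory by setoids, and statements about them are read by propositions-as-types. This reading validates the axiom of dependent choices (DC). We show that, for intensional type theory without universes, DC is all that it adds to the logic of a topos. An elementary topos with natural numbers embeds into the setoids of a category with families for this type theory, conservatively and preserving dependent products, if and only if it satisfies DC. Hence, for every higher-order theory $T$, the sentences that type theory derives from $T$ are exactly the consequences of $T+{\rm DC}$. This is a form of Goodman's theorem for sentences of all orders. It follows that every principle valid in a non-degenerate topos with DC is consistent with type theory, and that the bounded theorems of the constructive set theory CETCS hold in all such toposes, whether or not they satisfy its presentation axiom.

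{\em AMS MSC 2020 classification:} 03B38, 03F50, 03G30, 03E25, 18B25

{\em Keywords:} Setoids, intensional type theory, categories with families, toposes, dependent choice, conservativity
\end{abstract}

\tableofcontents

\section{Introduction}

In Martin-L\"of type theory a proof of $(\forall x:A)(\exists y:B)R(x,y)$ contains an operation $f:A\to B$ such that $R(x,fx)$ for all $x$. A set in the sense of Bishop (1967) is however a {\em setoid}, a type with an equivalence relation, and $f$ need not respect these relations. So the axiom of choice is not obtained for sets. Something does remain of it. Equality of natural numbers is identity, and by iterating $f$ one gets the {\em axiom of dependent choices} (DC):
\begin{equation}\label{DC}
\forall x\,\exists y\,R(x,y)\;\longrightarrow\;
\forall x\,(\exists s\in X^{\nat})\bigl(s(0)=x\wedge\forall n\,R(s(n),s(n+1))\bigr).
\end{equation}
Is this all that remains? Non-extensional operations can be passed to other operations, iterated at any type, and used in a long construction whose outcome happens to be extensional. It is therefore not clear that a theorem about sets, formalized with setoids, is true in a sheaf model of DC.

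Palmgren (2019) interprets first-order logic with dependent sorts in hyperdoctrines over categories with families (cwfs). He shows that a cwf with the standard type constructions carries such a hyperdoctrine by propositions-as-types, and he uses the logic to state CETCS, the elementary theory abstracted from the category of setoids (Palmgren 2012). These results lead from logic into type theory. The question above concerns the way back. It arises for CETCS as well, since this theory contains the presentation axiom of Aczel (1978), which is strictly stronger than DC (Blass 1979).

The purpose of this paper is to answer the question for intensional type theory with $\Pi$, $\Sigma$, $+$, finite types, natural numbers and identity types. We prove (Theorem~\ref{main}):
\begin{quote}
{\em A topos with natural numbers embeds into the setoids of a model of intensional type theory if, and only if, it satisfies DC.}
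\end{quote}
The embedding preserves function sets and preserves and reflects truth. In syntactic terms, the setoid interpretation is sound and complete for higher-order logic with DC, for all sentences and over all theories (Corollary~\ref{complete}).

The closest earlier results treat a restricted class of sentences or a single principle. Goodman (1976) and Beeson (1979) proved that choice in all finite types yields no new arithmetical theorems. Van den Berg and Otten (2023) showed that proof-relevant interpretations in strong type theories give the same first-order theorems as higher-order arithmetic, but more second-order ones. Rathjen and Tupailo (2006) characterized a large class of set-theoretic statements valid in {\em extensional} type theory, by choice principles much stronger than DC. For the intensional theory, the consistency of Church's thesis was proved without the $\xi$-rule by Ishihara et al.\ (2018) and with it by P\'edrot (2024). That the $\xi$-rule matters is shown by Escard\'o and Xu (2015), who use it to refute the continuity of all operations on Baire space. Our theorem includes the $\xi$-rule. It becomes false if function extensionality is added (Remark~\ref{funext}).

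The model is a term model. Each subobject in the topos gets a type of proofs, as in the local propositions-as-types principle of Palmgren (2019), and each valid existence statement gets a choice operation. We must show that these operations prove nothing false. For this we give values to closed normal terms, inside the topos, by a transfinite recursion in which choices are made. There are two difficulties. The value of a term that names a function depends on choices made at arguments which have no names; this is handled by adjoining names and amalgamating. Further, DC provides choices only along {\em decidable} sets of terms, whereas the dependence between terms is on its face merely enumerable. We extend it to a decidable well-founded order, using finite models of the typed $\lambda$-calculus in the manner of Statman (1982), Salvati (2009), and Kobele and Salvati (2015).

Universes, W-types and $\eta$-rules are not treated. Power objects are used to define one predicate by recursion (Definition~\ref{correct}), and we do not know whether the topos can be replaced by an arbitrary locally cartesian closed pretopos.

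\medskip
Section~\ref{using} states the theorem and gives its applications. The type system attached to a topos is set up in Section~\ref{system}, and the cwf and the embedding are constructed in Section~\ref{contexts}. Section~\ref{order} provides the decidable order. In Section~\ref{labellings} we prove that the embedding is conservative. Routine syntactic proofs are collected in Appendix~\ref{appendix}.

\section{Using the embedding theorem}\label{using}

\subsection{Setoids in a category with families}

Let ML be intensional Martin-L\"of type theory with the constructions $\Pi$, $\Sigma$, $+$, $\N_0$, $\N_1$, $\N$ and $\Id$, their dependent eliminators, and the usual computation rules. Definitional equality is a congruence, also under $\lambda$; this is the $\xi$-rule. Since there is no universe, we include the axiom $\Id(\N,0,\con{S}\,0)\to\N_0$, which makes sums disjoint. An {\em ML-cwf} is a cwf that supports these rules (Dybjer 1996, Hofmann 1997). UIP stands for uniqueness of identity proofs.

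A {\em setoid} in an ML-cwf $\cC$ is a closed type $A$ with a family $\approx$ over $A\times A$ that is provably an equivalence relation. A morphism is a closed term $f:A\to B$ that provably respects $\approx$, taken up to provable pointwise equivalence. We use the following standard facts (Hofmann 1995, Moerdijk and Palmgren 2000, Emmenegger and Palmgren 2020). The setoids form a locally cartesian closed pretopos $\Std(\cC)$ with natural numbers object $(\N,\Id)$. Its subobjects are the families that respect $\approx$, up to logical equivalence. Its connectives and quantifiers are computed by propositions-as-types. Its function sets consist of operations paired with proofs of extensionality.

By a {\em topos} we mean a small elementary topos with a natural numbers object $\nat$. It {\em satisfies DC} if (\ref{DC}) is internally valid for every object $X$ and relation $R$ on $X$. The version with parameters follows by applying this to a subobject of a product, and so does countable choice. An {\em embedding} is a functor that reflects isomorphisms and preserves finite limits, regular epimorphisms, finite sums, dependent products and the natural numbers object. It preserves and reflects the validity of internal first-order statements.

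\begin{theorem}\label{main} {\rm (Embedding theorem)} For a topos $\cE$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cE$ satisfies DC.
\item[(ii)] There is an ML-cwf $\cC$ and an embedding $J:\cE\to\Std(\cC)$.
\item[(iii)] There are such $\cC$ and $J$ where $\cC$ satisfies UIP.
\end{itemize}
\end{theorem}

Clearly (iii) implies (ii). As seen in the introduction, $\Std(\cC)$ satisfies (\ref{DC}), and an embedding reflects each instance of it. So (ii) implies (i). Sections~\ref{system}--\ref{labellings} prove that (i) implies (iii).

\subsection{Completeness for higher-order theories}

Consider a first-order language whose sorts are generated by $\times$ and $\to$ from a set of ground sorts, among them $\nat$ and $\Omega$. It has equality at each sort, a constant $\top:\Omega$, and any set of further constants. {\em Higher-order arithmetic} is intuitionistic arithmetic in these finite types, with extensionality, unique choice, and the universal closures of
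\begin{equation}\label{omega}
(p=\top\leftrightarrow q=\top)\to p=q,\qquad\quad
(\exists p:\Omega)(p=\top\leftrightarrow\varphi),
\end{equation}
where $p$ is not free in $\varphi$. Here DC means the scheme (\ref{DC}) for definable relations on definable subsets of the sorts.

Let $T$ be a set of sentences. Add to ML a setoid for each ground sort other than $\nat$, and an element of the appropriate setoid for each non-arithmetical constant. Propositions-as-types turns each sentence $\varphi$ into a type $\varphi^{\rm s}$. Let ${\rm ML}[T]$ be the result of postulating an element of $\psi^{\rm s}$ for each $\psi$ in $T$ and each $\psi$ in (\ref{omega}).

\begin{corollary}\label{complete} {\rm (Completeness)} A sentence $\varphi$ follows from $T+{\rm DC}$ in higher-order arithmetic if, and only if, $\varphi^{\rm s}$ is inhabited in ${\rm ML}[T]$. The same holds for ${\rm ML}[T]+{\rm UIP}$.
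\end{corollary}
{\flushleft\bf Proof.} The setoids of any ML-cwf satisfy arithmetic, extensionality, unique choice and DC. The remaining axioms are postulated in ${\rm ML}[T]$. This gives one direction.

For the other, let $\cE$ be the topos generated by the theory $T+{\rm DC}$ (Lambek and Scott 1986). Its objects are the definable subsets of the sorts, so it satisfies DC. A sentence is valid in it just when it is provable. Take $J:\cE\to\Std(\cC)$ as in Theorem~\ref{main}(iii). The $J$-images of the ground sorts and constants satisfy $T$ and (\ref{omega}), so they make $\cC$ a model of ${\rm ML}[T]+{\rm UIP}$. If $\varphi^{\rm s}$ is inhabited in that theory, then $\varphi$ is valid in $\Std(\cC)$, hence in $\cE$. $\qed$

\medskip
In particular, whatever ML derives about setoids from $T$ holds in every model of $T$ in a topos with DC. Note that the setoid $J\Omega$ is not claimed to classify all subobjects in $\Std(\cC)$. Schemes such as (\ref{omega}) are assumed for formulas about sets, and not for types that speak of non-extensional operations.

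\subsection{Consistency with type theory}

\begin{corollary}\label{consistent}
If $T$ has a model in a non-degenerate topos satisfying DC, then ${\rm ML}[T]+{\rm UIP}$ is consistent.
\end{corollary}
{\flushleft\bf Proof.} Take $\varphi=\bot$ in Corollary~\ref{complete}. $\qed$

\begin{example}{\em
The effective topos satisfies DC, Church's thesis, Markov's principle, and the continuity of all functions $\nat^\nat\to\nat$ (Hyland 1982, van Oosten 2008). So these three principles, with $\exists$ read as $\Sigma$, are jointly consistent with ML. Every operation $\N\to\N$ is extensional, so Church's thesis is obtained in its full type-theoretic form. This recovers the universe-free case of the consistency theorem of P\'edrot (2024). Continuity is obtained for the extensional operations $(\N\to\N)\to\N$. By Escard\'o and Xu (2015) it cannot be had for all operations.}
\end{example}

\begin{example}{\em
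The model of Solovay (1970) gives a Boolean topos with DC in which all sets of reals are Lebesgue measurable. Assume, as he does, that an inaccessible cardinal is consistent. Then ML, extended by the translation of classical higher-order arithmetic, does not prove that there is a non-measurable set, even though it has a choice operation for every total relation.}
\end{example}

\begin{remark}\label{funext}{\em
Intensionality is essential. With function extensionality the setoid $\nat^\nat$ is $(\N\to\N,\Id)$, so that choice on $\nat^\nat$ becomes provable. This principle contradicts Church's thesis and fails in the effective topos.}
\end{remark}

\subsection{The presentation axiom in CETCS}

The theory CETCS says that the sets form a locally cartesian closed pretopos with natural numbers, that this category is constructively well-pointed, and that every set is covered by a projective set (Palmgren 2012). The last statement is the presentation axiom. We take the axioms as existence statements in the dependently sorted language of categories.

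Call a sentence {\em bounded} if it has the form ``for all objects and arrows such that $\chi$, we have $\varphi$'', with $\chi$ and $\varphi$ as follows. The formula $\chi$ is a conjunction of equations between arrows and of statements that given diagrams are finite limits, finite sums, quotients of equivalence relations, dependent products or natural numbers objects. The quantifiers of $\varphi$ range only over elements $1\to X$. Such a sentence {\em holds} in a topos if $\varphi$ is internally valid for every diagram satisfying $\chi$.

\begin{corollary}
Every bounded theorem of CETCS holds in every topos satisfying DC.
\end{corollary}
{\flushleft\bf Proof.} We use the stack semantics of Shulman (2010). It is sound for intuitionistic logic and agrees with the internal logic on formulas that quantify only over elements. In a locally cartesian closed pretopos with natural numbers, it forces that the sets form a constructively well-pointed category of the same kind, and it forces the universal properties listed above. Take $J:\cE\to\Std(\cC)$ as in Theorem~\ref{main}(iii). Since $J$ preserves $\chi$ and reflects $\varphi$, it suffices to see that $\Std(\cC)$ forces the presentation axiom.

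Call a setoid {\em free} if it is isomorphic to some $(A,\Id)$. Free setoids are projective, and every setoid is covered by one. By UIP they are closed under pullbacks. Given $X\to I$, take free covers $I'\to I$ and $P\to I'\times_IX$. Let $K\to I'$ and a cover of $K\times_{I'}P$ be given, and take a free cover $K'\to K$. Then $K'\times_{I'}P$ is free, so the given cover splits after pullback to $K'$. Thus $I'$ forces that $P$ is a projective cover of $X$. $\qed$

\medskip
Conversely DC is a bounded theorem of CETCS (Palmgren 2012). So the toposes in which all its bounded theorems hold are exactly those with DC.

\section{The type system of a topos}\label{system}

Fix a topos $\cE$. We call its objects {\em sorts}. A {\em relation} is a finite list of sorts together with a subobject of their product. The diagonal of $X$ is written $E_X$, or just $E$.

\subsection{Presyntax}

The dependent types will be refinements of simple types, called {\em shapes}:
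$$\sigma::=o\mid\sigma\to\sigma\mid\sigma\times\sigma\mid\sigma+\sigma.$$
{\em Preterms} are the simply typed terms built by application and abstraction from variables and constants, each of which has a fixed shape. The constants are listed below. {\em Pretypes} are given by
$$A::=X\mid R(\bar t)\mid\N\mid\N_1\mid\Id(A,a,b)\mid(x:A)\to A\mid(\Sigma x:A)A\mid A+A,$$
where $X$ is a sort and $R$ a relation. We write $(x:A)\to B$ for a $\Pi$-type. The initial object ${\bf 0}$ of $\cE$ serves as the type $\N_0$. The sort $\nat$ and the type $\N$ are kept distinct.

Pretypes of the first five forms have shape $o$. The last three forms have the function, product and sum shape of their components. The terms $\bar t$ must have shape $o$, and $a$, $b$ and $x$ must have the shape of $A$. No other condition of well-formedness is imposed on pretypes.

The {\em logical constants} come with type schemes. There is one constant for each choice of shapes, and it has as types all instances of its scheme with these shapes. The {\em constructors} are
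$$\begin{array}{c}
0:\N\qquad\con{S}:\N\to\N\qquad\star:\N_1\qquad\con{r}:\Id(A,a,a)\\[3pt]
\con{pair}:(x:A)\to B\to(\Sigma x:A)B\qquad\con{inl}:A\to A+B\qquad\con{inr}:B\to A+B
\end{array}$$
and the {\em eliminators} are
$$\begin{array}{ll}
\con{abort}:&(z:\N_0)\to C[z]\\
\con{unit}:&(z:\N_1)\to C[\star]\to C[z]\\
\con{idrec}:&(z:\Id(A,a,b))\to C[a,\con{r}]\to C[b,z]\\
\con{rec}:&(z:\N)\to C[0]\to((x:\N)\to C[x]\to C[\con{S}\,x])\to C[z]\\
\con{split}:&(z:(\Sigma x:A)B)\to((x:A)(y:B)\to C[\con{pair}\,x\,y])\to C[z]\\
\con{case}:&(z:A+B)\to((x:A)\to C[\con{inl}\,x])\to((y:B)\to C[\con{inr}\,y])\to C[z].
\end{array}$$

\subsection{The signature}

The {\em signature constants} are the following. Each has a single type, and we leave out the indices that tell them apart.
\begin{itemize}
\item[(S1)] Let $\phi_1,\ldots,\phi_m,\psi$ be relations applied to variables from $\bar x:\bar X$. If $\phi_1\wedge\cdots\wedge\phi_m\to\psi$ is valid in $\cE$ in this context, there is
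$$\con{h}:(\bar x:\bar X)\to\phi_1\to\cdots\to\phi_m\to\psi.$$
\item[(S2)] For a relation $R$ on $\bar X,Y$, with projection $R^\exists$ to $\bar X$, there are
$$\con{w}:(\bar x:\bar X)\to R^\exists(\bar x)\to Y,\qquad
\con{w}':(\bar x:\bar X)(p:R^\exists(\bar x))\to R(\bar x,\con{w}\,\bar x\,p).$$
\item[(S3)] With ${\rm Zero}$ and ${\rm Suc}$ the graphs of zero and successor on $\nat$, there are
$$\begin{array}{c}
\con{num}:\N\to\nat,\qquad\con{val}:\nat\to\N,\qquad\con{n}_0:{\rm Zero}(\con{num}\,0),\\[3pt]
\con{n}_1:(x:\N)\to{\rm Suc}(\con{num}\,x,\con{num}(\con{S}\,x)),\qquad
\con{n}_2:(x:\nat)\to E(\con{num}(\con{val}\,x),x).
\end{array}$$
\item[(S4)] For relations $Q,R$ on $I,X$, let $R^\forall=\{i:\forall x\,(Q(i,x)\to R(i,x))\}$. There is
$$\con{all}:(i:I)\to((x:X)\to Q(i,x)\to R(i,x))\to R^\forall(i).$$
\item[(S5)] For a relation $Q$ on $I,X$ and a sort $Y$, let $P$ be the object of pairs $(i,s)$ with $i\in I$ and $s:\{x:Q(i,x)\}\to Y$. Let ${\rm Pr}$ be the graph of the projection $P\to I$. Let ${\rm Ev}((i,s),x,y)$ mean that $Q(i,x)$ and $s(x)=y$. Put
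$$\begin{array}{rcl}
F(i)&=&(x:X)\to Q(i,x)\to Y,\\
{\rm Ext}(i,t)&=&(x:X)(p:Q(i,x))(x':X)(p':Q(i,x'))\to\\
&&\qquad E(x,x')\to E(t\,x\,p,\,t\,x'\,p').
\end{array}$$
Writing $\Delta$ for $(i:I)(t:F(i))(e:{\rm Ext}(i,t))$, there are
$$\begin{array}{ll}
\con{lam}:&\Delta\to P\\
\con{lam}_1:&\Delta\to{\rm Pr}(\con{lam}\,i\,t\,e,\,i)\\
\con{lam}_2:&\Delta\,(a:X)(p:Q(i,a))\to{\rm Ev}(\con{lam}\,i\,t\,e,\,a,\,t\,a\,p).
\end{array}$$
\end{itemize}
Nothing says that $\con{w}$ respects $E$. It is the choice operation whose harmlessness is to be proved.

\subsection{Reduction and typing}

Besides $\beta$-reduction we have the $\iota$-rules
$$\begin{array}{ll}
\con{unit}\,\star\leadsto\lambda d.\,d&\con{idrec}\,\con{r}\leadsto\lambda d.\,d\\
\con{rec}\,0\leadsto\lambda df.\,d&\con{rec}(\con{S}\,a)\leadsto\lambda df.\,f\,a\,(\con{rec}\,a\,d\,f)\\
\con{case}(\con{inl}\,a)\leadsto\lambda ff'.\,f\,a\qquad&\con{case}(\con{inr}\,b)\leadsto\lambda ff'.\,f'\,b\\
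\con{split}(\con{pair}\,a\,b)\leadsto\lambda f.\,f\,a\,b.
\end{array}$$
A preterm is {\em closed} if it has no free variables. It is {\em normal} if it contains no $\beta$- or $\iota$-redex and no closed subterm $\con{val}\,a$.

For the analysis in Section~\ref{labellings} we need some further constants and reductions.

\begin{definition}{\em
{\em Names} and {\em keys} are defined by simultaneous induction. Names are constants of shape $o$.
\begin{itemize}
\item For each sort $X$ there is an infinite sequence of {\em element names} of type $X$.
\item For each relation $R$ on $X,Y$, and keys $a,b$ of sorts $X,Y$, there is a {\em proof name} $\nu_{R(a,b)}$ of type $R(a,b)$. We call $a$ and $b$ its {\em subscripts}.
\item A {\em key} is a name, or a closed normal preterm $c\,\bar a$ of shape $o$ that has a signature constant $c$ as its head and has no closed subterm $\con{rec}\,b$.
\end{itemize}
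The {\em declared type} of a key is the result type of its head, with $\bar a$ substituted. If it is a sort $X$, the key is an {\em element key of sort $X$}. Otherwise it has the form $R(\bar u)$, and the key is a {\em proof key}. We write $\Nm(t)$ for the finite set of names that occur in $t$, including, hereditarily, those in subscripts.}
\end{definition}

An {\em oracle} is a partial function $g$ from the keys of sort $\nat$ to the natural numbers. It determines the rules
$$\con{val}\,k\leadsto\con{S}^{g(k)}\,0\qquad(k\in{\rm dom}\,g).$$
Rules that fire only on closed normal terms go back to Church's $\delta$, and are also the device of P\'edrot (2024). By {\em $g$-reduction} we mean reduction by $\beta$, $\iota$ and these rules, anywhere in a preterm. The equivalence it generates is written $=_g$. Two pretypes are related by $=_g$ if they have the same form and their corresponding preterms are so related.

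A {\em context} $\Gamma$ is a list of distinct variables with pretypes, each containing only earlier variables free. The judgement $\Gamma\vdash_gt:A$, in which all free variables must be declared in $\Gamma$, is generated by
$$\frac{(x:A)\in\Gamma}{\Gamma\vdash_gx:A}\qquad
\frac{A\mbox{ is a type of the constant }c}{\Gamma\vdash_gc:A}\qquad
\frac{\Gamma\vdash_gt:A\quad A=_gB}{\Gamma\vdash_gt:B}$$
$$\frac{\Gamma,x:A\vdash_gb:B}{\Gamma\vdash_g\lambda x.b:(x:A)\to B}\qquad
\frac{\Gamma\vdash_gf:(x:A)\to B\quad\Gamma\vdash_ga:A}{\Gamma\vdash_gf\,a:B[a/x]}.$$
A preterm is {\em $g$-typable} if it has some type in some context. A derivation uses only a finite part of $g$.

\subsection{Structural theorems}

The proofs of the next three lemmas follow standard lines and are given in Appendix~\ref{appendix}. They are constructive, and do not assume that the domain of $g$ is decidable.

\begin{lemma}\label{struct} Let $g$ be an oracle.
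\begin{itemize}
\item[(a)] Typing is preserved by weakening and by substitution of typed terms.
\item[(b)] If $\Gamma\vdash_gc\,a_1\cdots a_n:A$, then $c$ has a type $(x_1:A_1)\cdots(x_n:A_n)\to B$ with $\Gamma\vdash_ga_i:A_i[\bar a/\bar x]$ and $A=_gB[\bar a/\bar x]$. Subterms of $g$-typable preterms are $g$-typable.
\item[(c)] Typing is preserved by $g$-reduction.
\item[(d)] $g$-reduction is confluent. Hence normal preterms related by $=_g$ are equal.
\end{itemize}
\end{lemma}

\begin{lemma}\label{canon} {\rm (Canonical forms)} Let $t$ be closed and normal, with $\Gamma\vdash_gt:A$. Suppose that no subterm of $t$ is a key of sort ${\bf 0}$. If $A=\N$, then $t$ is a numeral. If $A$ is a sort or has the form $R(\bar u)$, then $t$ is a key whose declared type is $=_gA$.
\end{lemma}

\begin{lemma}\label{norm} {\rm (Normalization)} Let $G$ be a set of preterms closed under subterms and $g$-reduction. Suppose that $a\in{\rm dom}\,g$ whenever $\con{val}\,a\in G$ and $a$ is closed and normal. Then every member of $G$ $g$-reduces to a normal preterm.
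\end{lemma}

\section{The category of contexts and the embedding}\label{contexts}

In this section the oracle is empty and names are not used.

\begin{construction}\label{cwf}
The contexts form an ML-cwf $\cC$ that satisfies UIP.
\end{construction}
{\flushleft\bf Proof.} Objects are contexts with a standard choice of variables, and morphisms are typed substitutions. The types over $\Gamma$ are the pretypes with free variables in $\Gamma$, and the terms of $A$ are the $t$ with $\Gamma\vdash t:A$. All of these are taken modulo conversion. By Lemma~\ref{struct}(a) this is a cwf, as in the construction of the free cwf in Palmgren (2019).

Abstraction, application and the logical constants give the type constructions. They respect conversion and commute with substitution, and their computation rules are conversions. Taking $a=b$ and $C[y,z]=\Id(\Id(A,a,a),z,\con{r})$ in the scheme for $\con{idrec}$ gives UIP. Finally, from a proof of $\Id(\N,0,\con{S}\,0)$ the constants $\con{n}_0,\con{n}_1$ give proofs of ${\rm Zero}(x)$ and ${\rm Suc}(x,x)$ for $x=\con{num}\,0$. By (S1) and (S2) we then get an element of ${\bf 0}=\N_0$. $\qed$

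\medskip
For a sort $X$ put $JX=(X,E_X)$. By (S1) this is a setoid, and every relation of $\cE$ gives a family that respects $E$. By (S1) and (S2), every valid statement
\begin{equation}\label{regular}
\forall\bar x\,\bigl(\phi_1\wedge\cdots\wedge\phi_m\to\exists y\,(\psi_1\wedge\cdots\wedge\psi_n)\bigr),
\end{equation}
whose components are relations applied to variables, is true of these families. Indeed, by (S1) the conjunction of the $\psi_j$ may be replaced by a single relation. In particular the graph of an arrow $f:X\to Y$ gives a total single-valued relation, hence a morphism $Jf:JX\to JY$.

\begin{proposition}\label{preserve}
$J:\cE\to\Std(\cC)$ is a functor that preserves finite limits, regular epimorphisms, finite sums, dependent products and the natural numbers object.
\end{proposition}
{\flushleft\bf Proof.} In both categories, identities, composites, finite limit cones and regular epimorphisms are characterized by statements (\ref{regular}) about graphs, with or without the quantifier $\exists y$. So $J$ is a functor and preserves these. It sends a subobject $R$ to the family $R$. It preserves the initial object, whose carrier is $\N_0$.

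The morphism $\con{num}:(\N,\Id)\to J\nat$ commutes with zero and successor by $\con{n}_0$ and $\con{n}_1$, and is surjective by $\con{n}_2$. By what has been shown, the successor of $J\nat$ is injective and misses zero. So $\con{num}$ is injective, by double induction in $\cC$. Thus $J$ preserves the natural numbers.

For a sum $X+Y$, consider the arrow to $\nat$ that is $0$ on $X$ and $1$ on $Y$. The injections are the pullbacks of zero and successor along it. This is preserved by $J$, and $J\nat=1+J\nat$. Sums in $\Std(\cC)$ are stable under pullback, so $J$ preserves $X+Y$.

Next, $J$ preserves universal quantification along any arrow. One inclusion follows from (S1) and the other from (S4), with $Q$ the converse of the graph of the arrow. Thus $J$ preserves first-order statements.

Let $P$ be as in (S5), and let $P'$ be the object defined in the same way in $\Std(\cC)$ from $JQ$ and $JY$. The carrier of $P'$ consists of the triples $(i,t,e)$ in $\Delta$. The relations ${\rm Pr}$ and ${\rm Ev}$ give a comparison morphism $JP\to P'$. It is surjective by $\con{lam}$, $\con{lam}_1$ and $\con{lam}_2$. It is injective, because the statement that an element of $P$ is determined by its projection and its values is first-order. So $J$ preserves $P$.

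Finally, for $Y\to X\to I$ the dependent product is the pullback of
$$\textstyle\sum_iY^{X_i}\longrightarrow\sum_iX^{X_i}$$
along the section that picks the inclusions $X_i\to X$. Both objects have the form $P$. $\qed$

\medskip
It remains to show that $J$ reflects isomorphisms when $\cE$ satisfies DC.

\section{A decidable order on keys}\label{order}

The meaning of the key $\con{lam}\,i\,t\,e$ depends on all keys that turn up when $t$ is applied to an argument. These may be arbitrarily larger than $t$, and which of them occur depends on the oracle. We construct a decidable well-founded order, independent of the oracle, in which they are all smaller. This section is constructive, so it is valid inside any topos.

\subsection{Skeletons}

{\em Pure types} are built from $o$ by $\to$. Translate shapes to pure types by $o^*=o$ and $(\sigma\to\tau)^*=\sigma^*\to\tau^*$, and, if $\sigma^*=\bar\alpha\to o$ and $\tau^*=\bar\beta\to o$, by
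$$(\sigma\times\tau)^*=(\sigma+\tau)^*=\bar\alpha\to\bar\beta\to o.$$
{\em Pure terms} are simply typed $\lambda$-terms modulo $\beta\eta$. Their free variables are those of their normal forms. Their constants are
$$\sk:o\to o,\qquad\kk_\alpha:\alpha,\qquad\con{m}_\alpha:\alpha\to\alpha,$$
and the logical and signature constants at the translated types. Write $\bullet$ for $\kk_o$ and $[a,b]$ for $\kk_{o\to o\to o}\,a\,b$. A list of constants $\kk_\alpha$ of fitting types is written $\bar\kk$. For $z:\bar\alpha\to\bar\beta\to o$ put $z_1=\lambda\bar x.\,z\,\bar x\,\bar\kk$ and $z_2=\lambda\bar y.\,z\,\bar\kk\,\bar y$.

The {\em skeleton} $t^*$ of a preterm keeps the variables and the logical and signature constants, and is otherwise given by
$$(f\,a)^*=f^*a^*,\qquad(\lambda x.b)^*=\con{m}(\lambda x.b^*),\qquad(\nu_{R(a,b)})^*=[a^*,b^*].$$
The skeleton of an element name is $\bullet$. The skeleton commutes with substitution. As written it has no $\beta$-redexes, so it has the same free variables as $t$.

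Let $\le$ be the least preorder on pure terms that is compatible with application and abstraction and contains the following rules. A rule $c\,\bar x\ge r$ stands for $c\ge\lambda\bar x.r$.
\begin{itemize}
\item[(O1)] $\sk\,x\ge x$ and $\con{m}\,x\ge x$.
\item[(O2)] $c\,x_1\cdots x_n\ge\sk(x_i\,\bar\kk)$, for each constant $c\ne\sk$, where the left side has type $o$.
\item[(O3)] $\con{pair}\,a\,b\,\bar x\,\bar y\ge a\,\bar x$, \ $\con{pair}\,a\,b\,\bar x\,\bar y\ge b\,\bar y$, \ $\con{inl}\,a\,\bar x\,\bar y\ge a\,\bar x$, \ $\con{inr}\,b\,\bar x\,\bar y\ge b\,\bar y$.
\item[(O4)] For each $\iota$-rule with eliminator $c$ and right side $t$, where $a,b$ are read as variables: $c\,z\ge t^*[z/a]$ if $c=\con{rec}$, and $c\,z\ge t^*[z_1/a,z_2/b]$ otherwise.
\item[(O5)] $\con{val}\,x\ge\con{rec}\,0\,0\,(\lambda y.\con{S})$.
\item[(O6)] $c\,\bar x\ge\sk\,u_j^*$, for each signature constant $c:(\bar x:\bar A)\to R(\bar u)$.
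\item[(O7)] With $h=[i,\bullet]$: both $\con{all}\,i\,t$ and $\con{lam}\,i\,t\,e$ are $\ge\sk\,\bullet$ and $\ge\sk(t\,{\bullet}\,h)$, and
$$\con{lam}\,i\,t\,e\ge\sk(e\,{\bullet}\,h\,{\bullet}\,h\,[\bullet,\bullet]),\qquad
\con{lam}_2\,i\,t\,e\,a\,p\ge\sk(e\,a\,p\,{\bullet}\,h\,[a,\bullet]).$$
\end{itemize}
For closed pure terms of type $o$, define $u<t$ to mean $\sk\,u\le t$. By (O1) this relation is transitive, and it absorbs $\le$ on both sides.

Each constant has finitely many rules. Arrange the constants in the following stages: $\sk$; the $\kk_\alpha$, by the size of $\alpha$; the $\con{m}_\alpha$; the constructors; the eliminators; $\con{val}$; then $\con{num}$, $\con{w}$, $\con{lam}$; and the remaining signature constants. Every rule then has one of the forms
\begin{equation}\label{stages}
c\ge r\quad(c\ne\con{rec}),\qquad\qquad\con{rec}\,z\ge r\,z\,(\con{rec}\,z),
\end{equation}
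where $r$ is closed and contains only constants of earlier stages.

\begin{lemma}\label{skel}
\begin{itemize}
\item[(a)] If $t$ $g$-reduces to $t'$, for any oracle $g$, then $t'^*\le t^*$.
\item[(b)] Let $v$ and $t$ be closed of shape $o$. If $v$ is a proper subterm of $t$, or a subscript of the name $t$, then $v^*<t^*$.
\end{itemize}
\end{lemma}
{\flushleft\bf Proof.} (a) For $\beta$-steps use (O1). For $\iota$-steps use (O4), together with $\con{S}\,a\ge a$, $(\con{pair}\,a\,b)_1\ge a$ and the similar inequalities, which follow from (O1)--(O3). By (O4) and (O1), $\con{rec}\,z\,d\,f$ is above both $d$ and $f\,z\,(\con{rec}\,z\,d\,f)$. So by (O5) $\con{val}\,x$ is above every numeral.

(b) For any preterm $t$, form $\|t\|$ by substituting constants $\kk$ for the free variables of $t^*$ and applying the result to $\bar\kk$ until the type is $o$. Write $t=h\,a_1\cdots a_n$, where $h$ is not an application. Then (O2) gives $\|a_i\|<\|t\|$. If $h=\lambda x.b$, then (O2) for $\con{m}$ gives $\|b\|<\|t\|$. Every proper subterm of shape $o$ is reached by such steps. The case of a subscript is another instance of (O2). $\qed$

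\subsection{Finite models}

Fix a closed pure term $u$ of type $o$, written in long normal form with distinct bound variables. A {\em position} $p$ is an occurrence in $u$ of a subterm $u_p$ of type $o$. The positions form a finite tree, with
$$u_p=h_p\,(\lambda\bar y_{p1}.u_{p1})\cdots(\lambda\bar y_{pn}.u_{pn}),$$
where $h_p$ is a constant or a variable and $p1,\ldots,pn$ are the children of $p$. Let $V_p$ be the set of variables in whose scope $p$ lies.

Let $L_o$ be the lattice of finite sets of positions, and $L_{\alpha\to\beta}$ the lattice of monotone maps $L_\alpha\to L_\beta$. All these lattices are finite. For a constant or variable $h$ of type $\alpha$ define $\hat h\in L_\alpha$, by recursion on $\alpha$:
$$\hat h(d_1)\cdots(d_n)=\{\,p:\ h_p=h\mbox{ and }pi\in d_i(\hat{\bar y}_{pi})\mbox{ for all }i\,\}.$$
Following the stages, interpret each constant $c$ by the least element $\sem{c}\ge\hat c$ that satisfies its rules. For $c\ne\con{rec}$ this is the join of $\hat c$ and the $\sem{r}$ in (\ref{stages}). The element $\sem{\con{rec}}(z)$ is the eventual value of the increasing sequence
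\begin{equation}\label{iterate}
d_0=\bot,\qquad d_{j+1}=\widehat{\con{rec}}(z)\vee\textstyle\bigvee_r\sem{r}(z)(d_j).
\end{equation}
We obtain a computable interpretation $\sem{\cdot}$ of pure terms, {\em the model of $u$}. It is monotone for $\le$.

\begin{theorem}\label{finite}
Let $t$ be a closed pure term of type $o$. In the model of $u$:
\begin{itemize}
\item[(a)] if $u\le t$, then the root position belongs to $\sem{t}$;
\item[(b)] if $p\in\sem{t}$, then $u_p\le t$ and $u_p$ is closed.
\end{itemize}
Consequently $\le$ and $<$ are decidable on closed pure terms of type $o$.
\end{theorem}
{\flushleft\bf Proof.} (a) Interpret each variable $y$ by $\hat y$. By induction from the leaves, $p\in\sem{u_p}$ for all $p$. Now use monotonicity.

(b) Say that $q$ is {\em below} $p$ if it lies in the subtree with root $p$. For $d\in L_\alpha$ and a pure term $a:\alpha$ with free variables in $V_p$, define $d\lhd_pa$ as follows.
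\begin{itemize}
\item At type $o$: $u_q\le a$ for every $q\in d$ below $p$.
\item At a function type: $d(e)\lhd_qa\,b$ whenever $q$ is below $p$ and $e\lhd_qb$.
\end{itemize}
By induction on types, the relation persists from $p$ to the positions below it, is closed under finite joins on the left, and is preserved when the right side is enlarged.

We claim that $\hat h\lhd_ph$ when $h$ is a constant or belongs to $V_p$. The proof is by induction on the type of $h$. By persistence it suffices to consider $q$ below $p$, arguments $e_i\lhd_qa_i$, and a position $q'\in\hat h(\bar e)$ below $q$. Write $\bar y$ for $\bar y_{q'i}$. The inductive hypothesis gives $e_i(\hat{\bar y})\lhd_{q'i}a_i\,\bar y$. Since $q'i\in e_i(\hat{\bar y})$, we have $u_{q'i}\le a_i\,\bar y$. The variables $\bar y$ are not in $V_q$, so they are not free in $a_i$. Hence $\lambda\bar y.u_{q'i}\le a_i$. This gives $u_{q'}\le h\,\bar a$ and proves the claim.

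The usual induction on terms shows that a term is related to its interpretation whenever its constants and free variables are. By the claim, (\ref{stages}) and closure under joins, it follows stage by stage that $\sem{c}\lhd_pc$ for all constants. For $\con{rec}$ one uses a further induction on $j$ in (\ref{iterate}). So $\sem{t}$ is related to $t$ at the root, which gives $u_p\le t$.

The preorder is generated by steps $v[r/z]\le v[c/z]$, with $v$ normal and $r$ closed. The left side of such a step has no free variable that the right side lacks. Therefore $u_p$ is closed. $\qed$

\subsection{Well-foundedness}

The rule for $\con{rec}$ can be unfolded forever, so $<$ is not well-founded on all terms. Call a closed pure term of type $o$ {\em proper} if, in its long normal form, the first argument of each occurrence of $\con{rec}$ has a free variable. The skeleton of a key is proper.

\begin{theorem}\label{wf}
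The relation $<$ is well-founded on proper terms: it admits proofs by induction.
\end{theorem}
{\flushleft\bf Proof.} Let $\Phi$ be a property that holds of a proper $u$ whenever it holds of all proper $v<u$. We use the method of Tait (1967). A closed $t:o$ is {\em bounded} if $\Phi(u)$ holds for all proper $u<t$. A closed term of function type is bounded if it takes bounded arguments to bounded terms. By induction on terms, a closed term is bounded if its constants are. We show, stage by stage, that all constants are bounded.

Let $\bar a$ be bounded and let $u<c\,\bar a$, with $u$ proper. We must prove $\Phi(u)$. Work in the model of $\sk\,u$. By Theorem~\ref{finite}(a) the root belongs to $\sem{c\,\bar a}$.

{\em Case $c\ne\con{rec}$.} Suppose first that the root belongs to $\sem{r\,\bar a}$ for a rule $c\ge r$. Then $u<r\,\bar a$ by Theorem~\ref{finite}(b), and $r$ is bounded, so $\Phi(u)$. Otherwise the root belongs to $\hat c(\sem{\bar a})$. Then $c=\sk$, there is one argument $a$, and the position of $u$ belongs to $\sem{a}$. So $u\le a$. Every proper $v<u$ satisfies $v<a$ and hence $\Phi$. Therefore $\Phi(u)$.

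{\em Case $c=\con{rec}$.} Write $\bar a=z,\bar b$. The term $z$ is closed, so by Theorem~\ref{finite}(b) $\sem{z}$ contains only positions of closed subterms. Since $\sk\,u$ is proper, it follows that $\widehat{\con{rec}}(\sem{z})=\bot$.

Two bounded terms $y,y'$ have the bounded upper bound $\lambda\bar x.[y\,\bar x,y'\,\bar x]$. So, by induction on $j$, each $d_j$ in (\ref{iterate}) for $\sem{z}$ is below $\sem{y_j}$ for some bounded $y_j$. Indeed, take $y_0=\kk$, and let $y_{j+1}$ be a bounded upper bound of the finitely many terms $r\,z\,y_j$. Hence the root belongs to $\sem{y_j\,\bar b}$ for some $j$. Then $u<y_j\,\bar b$, which gives $\Phi(u)$.

Thus all closed terms are bounded. For proper $u$ we have $u<\sk\,u$, so $\Phi(u)$. $\qed$

\medskip
For a closed pure term $w$ of type $o$ and a finite set $H$ of names, put
$$K(w,H)=\{\,k\mbox{ a key}:\ k^*<w\mbox{ and }\Nm(k)\subseteq H\,\}.$$
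Write $k'\prec k$ for $k'\in K(k^*,\Nm(k))$. Then $\prec$ is a decidable, transitive, well-founded relation on keys, and each $K(w,H)$ is decidable and closed downwards. By Lemma~\ref{skel}(b), the keys that occur properly in $k$, including those in subscripts, precede $k$. An element name has no predecessors, since $\bullet$ has no rules.

\section{Labellings and conservativity}\label{labellings}

Assume now that $\cE$ satisfies DC. Fix a finite part of the signature that includes (S3) and contains all sorts, relations and constants mentioned in the types of its members. All syntax is from now on restricted to this part and coded by natural numbers. {\em We reason in the internal logic of $\cE$.} Thus sorts are sets, relations are subsets, and the logic is intuitionistic. Elements of different sorts are kept in the sum of the finitely many sorts.

\subsection{Correct labellings}

\begin{definition}{\em
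A {\em labelling} $\ell$ consists of a decidable, $\prec$-downward closed set of keys, its {\em scope}, and a partial function on the element keys in the scope. The {\em label} $\ell(k)$ of a key of sort $X$, when defined, belongs to $X$. A labelling {\em extends} $\ell$ if its restriction to the scope of $\ell$ is $\ell$.}
\end{definition}

The labels of the keys of sort $\nat$ form an oracle, also written $\ell$. We use the following terms.
\begin{itemize}
\item A closed preterm has the {\em value} $\xi$ if it $\ell$-reduces to a key with label $\xi$. Values are unique by confluence, and they persist in extensions.
\item $R(\bar u)$ {\em holds} in $\ell$ if the $u_j$ have values and these satisfy $R$.
\item $\ell$ {\em satisfies} a set $H$ of names if it labels every element name in $H$, and the type of every proof name in $H$ holds in $\ell$.
\item A finite oracle $\gamma$ {\em agrees} with $\ell$ if each $k\in{\rm dom}\,\gamma$ in the scope of $\ell$ has the label $\gamma(k)$.
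\item If the scope contains all predecessors of $k$, then $\ell_k$ is the restriction of $\ell$ to these predecessors. In this case $k$ is {\em legal} if it is $\gamma$-typable for some finite $\gamma$ that agrees with $\ell_k$.
\end{itemize}
Note that $\gamma$ is unconstrained on the keys that do not precede $k$. Legality therefore depends on $\ell_k$ alone.

\begin{definition}\label{correct}{\em
Let $k$ be an element key in the scope of $\ell$. We say that $\ell$ is {\em correct at} $k$ if $k$ is labelled just when it is legal, and its label, if any, meets the following conditions.
\begin{itemize}
\item[(L1)] If $k=\con{num}(\con{S}^n0)$, then $\ell(k)=n$.
\item[(L2)] If $k=\con{w}\,\bar a\,p$, for the relation $R$, then the $\bar a$ are labelled and $R(\ell(\bar a),\ell(k))$.
\item[(L3)] If $k=\con{lam}\,i\,t\,e$, then $i$ is labelled and $\ell(k)=(\ell(i),s)$, where $t\,x\,h_x$ has the value $s(\xi)$ in every probe $(x,\ell')$ of $k$ at $\xi$.
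\end{itemize}
In (L3), $\xi$ is any element with $Q(\ell(i),\xi)$, and $h_x=\nu_{Q(i,x)}$. A {\em probe} of $k$ at $\xi$ consists of an element name $x\notin\Nm(k)$ and a correct extension $\ell'$ of $\ell_k$, with $\ell'(x)=\xi$, whose scope is
$$K(k^*,\,\Nm(k)\cup\{x,h_x\}).$$
A labelling is {\em correct} if it is correct at all element keys in its scope.}
\end{definition}

All keys in the scope of a probe have skeleton $<k^*$. So this defines the set of labellings that are correct at $k$ by recursion on $k^*$, which is justified by Theorem~\ref{wf}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Correctness at $k$ depends only on $\ell_k$ and on the label of $k$. Hence restrictions of correct labellings are correct. So is a union of correct labellings that agree where their scopes overlap, if its scope is decidable.
\item[(b)] Correctness and values are invariant under exchanging two element names of the same sort throughout.
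\item[(c)] If $\ell_k$ is correct, there is $\beta\in2^\nat$ such that $k$ is legal just when $\exists n\,\beta(n)=1$.
\end{itemize}
\end{lemma}
{\flushleft\bf Proof.} Part (a) is clear from the definition. An exchange of names preserves skeletons, typing and reduction, so (b) follows by induction on $k^*$.

For (c) use induction on $k$. By countable choice pick a sequence $\beta_{k'}$ for each element key $k'\prec k$. Then $k'$ has the label $m\in\nat$ just when there is $n$ with $\beta_{k'}(n)=1$ and $\ell(k')=m$, and this condition on $n$ is decidable. Legality of $k$ asserts the existence of a finite oracle, a derivation, and finitely many such $n$. $\qed$

\subsection{The extension theorem}

Call a key $k$ {\em good} if the following hold for every correct labelling $\ell$ that satisfies $\Nm(k)$.
\begin{itemize}
\item[(G1)] $\ell$ has a correct extension whose scope adds just $k$ and its predecessors.
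\item[(G2)] If $k$ is a legal proof key, with its predecessors in the scope of $\ell$, then its declared type holds in $\ell$.
\end{itemize}
In the next two lemmas $w$ is a closed pure term of type $o$, and all keys with skeleton $<w$ are assumed to be good.

\begin{lemma}\label{sat} {\rm (Saturation)} A correct labelling with scope $D$ that satisfies $H$ has a correct extension with scope $D\cup K(w,H)$.
\end{lemma}
{\flushleft\bf Proof.} Go through the decidable set $K(w,H)$ in the order of the codes, and apply (G1) to each key. By DC this gives a chain of correct extensions. Its union has the decidable scope $D\cup K(w,H)$, and is correct by Lemma~\ref{basic}(a). $\qed$

\begin{lemma}\label{eval} {\rm (Evaluation)} Let $\ell$ be a correct labelling with scope $K(w,H)$ that satisfies $H$, and let $\gamma$ agree with $\ell$. Let $t$ be closed of shape $o$, with
$$\Gamma\vdash_\gamma t:A,\qquad t^*<w,\qquad\Nm(t)\subseteq H.$$
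\begin{itemize}
\item[(a)] If $A=\N$, then $t$ $\ell$-reduces to a numeral.
\item[(b)] If $A$ is a sort, then $t$ has a value in $A$.
\item[(c)] If $A=R(\bar u)$ and the $u_j$ have values, then $R(\bar u)$ holds.
\end{itemize}
\end{lemma}
{\flushleft\bf Proof.} By agreement, $g=\gamma\cup\ell$ is an oracle. Let $G$ be the set of all subterms of $\ell$-reducts of $t$. It is closed under subterms and $\ell$-reduction, and its members are $g$-typable by Lemma~\ref{struct}.

Let $k\in G$ be a key. Reduction creates no names, and $k^*\le t^*$ by Lemma~\ref{skel}. So $k$ is in the scope. It is typable with a finite part of $g$, and every such part agrees with $\ell_k$. So $k$ is legal. Hence all element keys in $G$ are labelled. In particular none has sort ${\bf 0}$, and Lemma~\ref{canon} applies to the closed normal members of $G$.

If $\con{val}\,a\in G$ with $a$ closed and normal, then $a$ is therefore a key of sort $\nat$, and is labelled. By Lemma~\ref{norm}, $t$ $\ell$-reduces to a normal $v$, and $\Gamma\vdash_gv:A$. Now (a) and (b) follow from Lemma~\ref{canon}.

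In case (c), $v$ is a legal proof key with a declared type $R(\bar u')$, where $\bar u'=_g\bar u$. By (G2), $R(\bar u')$ holds. Both $u_j$ and $u_j'$ reduce to keys, and these keys are equal by Lemma~\ref{struct}(d). So $R(\bar u)$ holds. $\qed$

\begin{theorem}\label{good} {\rm (Extension theorem)} Every key is good.
\end{theorem}
{\flushleft\bf Proof.} Let $k$ be a key and put $w=k^*$. By Theorem~\ref{wf} we may assume that all keys with skeleton $<w$ are good. Let $\ell$ be correct and satisfy $\Nm(k)$. By Lemma~\ref{sat} we may assume that its scope contains the predecessors of $k$.

An element name $k$ is already in the scope. For a proof key, (G1) only asks us to add $k$ to the scope. For a proof name, (G2) holds because $\ell$ satisfies $\Nm(k)$. For the other keys we shall prove:
\begin{itemize}
\item[($*$)] {\em Suppose $k$ is legal. If it is an element key, then some label meets the conditions {\rm (L1)--(L3)}. If it is a proof key, then its declared type holds in $\ell_k$.}
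\end{itemize}
This gives (G2). It also gives (G1) for element keys, as follows. We can decide whether $k$ is in the scope, and if it is, there is nothing to do. Otherwise take $\beta$ as in Lemma~\ref{basic}(c). By ($*$) and countable choice, pick a suitable label for each $n$ with $\beta(n)=1$. Add $k$ to the scope, and give it the label picked for the least such $n$, if there is one.

\medskip
We prove ($*$). Let $k=c\,\bar a$ be typed in a context $\Gamma$ by an oracle $\gamma$ that agrees with $\ell_k$. The labelling $\ell_k$ has scope $K(w,\Nm(k))$ and satisfies $\Nm(k)$. By Lemma~\ref{struct}(b) the $\bar a$ have the types prescribed by $c$. Lemma~\ref{eval} applies to the arguments of shape $o$, by Lemma~\ref{skel}(b). They are normal, so those of type $\N$ are numerals, and those whose type is a sort are labelled keys. If the declared type of $k$ is $R(\bar u)$, then Lemma~\ref{eval} also applies to the $u_j$, by (O6). So the $u_j$ have values, and it remains to check that these satisfy $R$.

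{\flushleft\em Cases $\con{h}$, $\con{w}$, $\con{w}'$.} By Lemma~\ref{eval}(c) the hypotheses $\phi_j$, respectively $R^\exists$, hold of the labels of the arguments. For $\con{h}$ the conclusion $\psi$ follows, since the implication is valid. For $\con{w}$ it follows that a label as in (L2) exists. For $\con{w}'$ use (L2) at the key with head $\con{w}$ in its declared type.

{\flushleft\em Cases $\con{num}$, $\con{n}_0$, $\con{n}_1$, $\con{n}_2$.} The label of a key with head $\con{num}$ is prescribed by (L1). The other three cases follow from (L1), since $\con{num}(\con{val}\,a)$ reduces to $\con{num}(\con{S}^{\ell(a)}0)$.

\medskip
In the remaining cases we adjoin names. Call an element name {\em fresh} if it belongs neither to $\Nm(k)$ nor to $\Nm(k')$ for any $k'\in{\rm dom}\,\gamma$. A fresh name has no predecessors, so it can be added to $\ell_k$ with any label. Let $H$ consist of $\Nm(k)$, some fresh names, and some proof names that have a fresh subscript. Then a key in ${\rm dom}\,\gamma\cap K(w,H)$ precedes $k$. Hence
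\begin{equation}\label{agree}
\mbox{$\gamma$ agrees with every extension of $\ell_k$ whose scope is $K(w,H)$.}
\end{equation}
By (O6) and (O7), the fresh names and all terms evaluated below have skeleton $<w$.

{\flushleft\em Case $k=\con{all}\,i\,t$.} Let $Q(\ell(i),\xi)$. Add a fresh $x$ with label $\xi$ to $\ell_k$. The result satisfies $H=\Nm(k)\cup\{x,h_x\}$, so by Lemma~\ref{sat} it extends to the scope $K(w,H)$. By (\ref{agree}) and Lemma~\ref{eval}(c), applied to $t\,x\,h_x:R(i,x)$, we get $R(\ell(i),\xi)$. Since $\xi$ was arbitrary, $R^\forall(\ell(i))$.

{\flushleft\em Case $k=\con{lam}\,i\,t\,e$.} Let $Q(\ell(i),\xi)$. As in the previous case, there is a probe at $\xi$. Exchanging two element names outside $\Nm(k)$ leaves $\ell_k$ unchanged. So by Lemma~\ref{basic}(b) the name used in a probe can be changed to any fresh name. By (\ref{agree}) and Lemma~\ref{eval}(b), it follows that $t\,x\,h_x$ has a value in every probe.

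We show that two probes at $\xi$ give the same value. We may assume that they use distinct fresh names $x$ and $x'$. Their scopes then meet in the set of predecessors of $k$, where both probes are equal to $\ell_k$. So their union is a correct labelling. Both $x$ and $x'$ have the label $\xi$, so the union satisfies
$$H=\Nm(k)\cup\{x,\,h_x,\,x',\,h_{x'},\,\nu_{E(x,x')}\}.$$
Extend it to the scope $K(w,H)$, and apply Lemma~\ref{eval}(c) to
$$e\,x\,h_x\,x'\,h_{x'}\,\nu_{E(x,x')}\;:\;E(t\,x\,h_x,\;t\,x'\,h_{x'}).$$
It follows that the two values are equal. By unique choice they define a function $s$ on $\{\xi:Q(\ell(i),\xi)\}$, and the label $(\ell(i),s)$ meets (L3).

{\flushleft\em Case $k=\con{lam}_1\,i\,t\,e$.} This is immediate from (L3) at the key $\con{lam}\,i\,t\,e$.

{\flushleft\em Case $k=\con{lam}_2\,i\,t\,e\,a\,p$.} The key $k_0=\con{lam}\,i\,t\,e$ precedes $k$ and has a label $(\ell(i),s)$. Put $\xi=\ell(a)$. Lemma~\ref{eval}(c) for $p$ gives $Q(\ell(i),\xi)$. We must show that the value of $t\,a\,p$ is $s(\xi)$. Add a fresh $x$ with label $\xi$ to $\ell_k$, and extend to the scope $K(w,H)$, where
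$$H=\Nm(k)\cup\{x,\,h_x,\,\nu_{E(a,x)}\}.$$
The restriction of this labelling to $K(k_0^*,\Nm(k_0)\cup\{x,h_x\})$ is a probe of $k_0$ at $\xi$. By (L3) at $k_0$, the value of $t\,x\,h_x$ is $s(\xi)$. Now apply Lemma~\ref{eval}(c) to
$$e\,a\,p\,x\,h_x\,\nu_{E(a,x)}\;:\;E(t\,a\,p,\;t\,x\,h_x).$$
This shows that $t\,a\,p$ has the same value, and completes the proof of ($*$). $\qed$

\subsection{Proof of the embedding theorem}

We return to external reasoning.

\begin{theorem}\label{conserv} {\rm (Conservativity)} Let $\cE$ satisfy DC, and let $R$ be a subobject of $X$. If the type $(x:X)\to R(x)$ has a closed term in $\cC$, then $R$ is all of $X$.
\end{theorem}
{\flushleft\bf Proof.} Let $M$ be such a term. Choose the finite part of the signature so that it covers a derivation of its type. Then argue inside $\cE$. Let $\xi\in X$, let $x$ be an element name of sort $X$, and put $w=\sk((M\,x)^*)$. The labelling with scope $\{x\}$ and label $\xi$ is correct, and $x\in K(w,\{x\})$. By Theorem~\ref{good} and Lemma~\ref{sat}, it has a correct extension with scope $K(w,\{x\})$. Lemma~\ref{eval}(c), for $M\,x:R(x)$ and the empty oracle $\gamma$, gives $R(\xi)$. $\qed$

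{\flushleft\bf Proof of Theorem~\ref{main}.} Assume (i). By Construction~\ref{cwf} and Proposition~\ref{preserve}, it remains to show that $J$ reflects isomorphisms. By Theorem~\ref{conserv}, a monomorphism whose $J$-image is invertible is itself invertible. Suppose that $Jf$ is invertible. Since $J$ preserves finite limits, it inverts the diagonal of the kernel pair of $f$. That diagonal is therefore invertible. So $f$ is a monomorphism, and hence an isomorphism. $\qed$

\pagebreak
{\flushleft\bf Bibliography}
\begin{itemize}
\item[] P.\ Aczel (1978). The type theoretic interpretation of constructive set theory. In: {\em Logic Colloquium '77}, North-Holland, 55--66.
\item[] M.\ Beeson (1979). Goodman's theorem and beyond. {\em Pacific Journal of Mathematics} 84, 1--16.
\item[] B.\ van den Berg and D.\ Otten (2023). Conservativity of type theory over higher-order arithmetic. arXiv:2308.15288.
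\item[] E.\ Bishop (1967). {\em Foundations of Constructive Analysis.} McGraw-Hill.
\item[] A.\ Blass (1979). Injectivity, projectivity, and the axiom of choice. {\em Transactions of the American Mathematical Society} 255, 31--59.
\item[] P.\ Dybjer (1996). Internal type theory. In: {\em Types for Proofs and Programs}, LNCS 1158, 120--134.
\item[] J.\ Emmenegger and E.\ Palmgren (2020). Exact completion and constructive theories of sets. {\em Journal of Symbolic Logic} 85, 563--584.
\item[] M.H.\ Escard\'o and C.\ Xu (2015). The inconsistency of a Brouwerian continuity principle with the Curry--Howard interpretation. In: {\em TLCA 2015}, LIPIcs 38, 153--164.
\item[] N.D.\ Goodman (1976). The theory of the G\"odel functionals. {\em Journal of Symbolic Logic} 41, 574--582.
\item[] M.\ Hofmann (1995). {\em Extensional Concepts in Intensional Type Theory.} PhD thesis, Edinburgh.
\item[] M.\ Hofmann (1997). Syntax and semantics of dependent types. In: {\em Semantics and Logics of Computation}, Cambridge University Press.
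\item[] J.M.E.\ Hyland (1982). The effective topos. In: {\em The L.E.J.\ Brouwer Centenary Symposium}, North-Holland, 165--216.
\item[] H.\ Ishihara, M.E.\ Maietti, S.\ Maschio and T.\ Streicher (2018). Consistency of the intensional level of the Minimalist Foundation with Church's thesis and axiom of choice. {\em Archive for Mathematical Logic} 57, 873--888.
\item[] J.W.\ Klop (1980). {\em Combinatory Reduction Systems.} PhD thesis, Utrecht.
\item[] G.M.\ Kobele and S.\ Salvati (2015). The IO and OI hierarchies revisited. {\em Information and Computation} 243, 205--221.
\item[] J.\ Lambek and P.J.\ Scott (1986). {\em Introduction to Higher Order Categorical Logic.} Cambridge University Press.
\item[] I.\ Moerdijk and E.\ Palmgren (2000). Wellfounded trees in categories. {\em Annals of Pure and Applied Logic} 104, 189--218.
\item[] J.\ van Oosten (2008). {\em Realizability: An Introduction to its Categorical Side.} Elsevier.
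\item[] E.\ Palmgren (2012). Constructivist and structuralist foundations: Bishop's and Lawvere's theories of sets. {\em Annals of Pure and Applied Logic} 163, 1384--1399.
\item[] E.\ Palmgren (2019). Categories with families and first-order logic with dependent sorts. {\em Annals of Pure and Applied Logic} 170. arXiv:1605.01586.
\item[] P.-M.\ P\'edrot (2024). ``Upon this quote I will build my Church thesis''. In: {\em LICS 2024}, ACM.
\item[] M.\ Rathjen and S.\ Tupailo (2006). Characterizing the interpretation of set theory in Martin-L\"of type theory. {\em Annals of Pure and Applied Logic} 141, 442--471.
\item[] S.\ Salvati (2009). Recognizability in the simply typed lambda-calculus. In: {\em WoLLIC 2009}, LNCS 5514, 48--60.
\item[] M.\ Shulman (2010). Stack semantics and the comparison of material and structural set theories. arXiv:1004.3802.
\item[] R.M.\ Solovay (1970). A model of set-theory in which every set of reals is Lebesgue measurable. {\em Annals of Mathematics} 92, 1--56.
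\item[] R.\ Statman (1982). Completeness, invariance and $\lambda$-definability. {\em Journal of Symbolic Logic} 47, 17--26.
\item[] W.W.\ Tait (1967). Intensional interpretations of functionals of finite type I. {\em Journal of Symbolic Logic} 32, 198--212.
\end{itemize}

\pagebreak
\appendix
\section{Appendix: Proofs}\label{appendix}

{\flushleft\bf Proof of Lemma~\ref{struct}.} (a) is proved by induction on derivations. The types of a constant are closed under substitution. So is $=_g$, because oracle redexes are closed.

(b) Conversion does not change the form of a pretype, and convertible pretypes have convertible components. Hence a derivation for an application, an abstraction or a constant ends with the corresponding rule, followed by conversions. Both statements follow by induction.

(c) Use induction on the preterm. A step inside an argument changes the type only up to $=_g$. A $\beta$-step at the root is handled by (a). An oracle step replaces a term of type $\N$ by a numeral. For an $\iota$-step, (b) shows that the arguments of the constructor have the types required by the given instance of the eliminator scheme. The right side then has the type of the redex, by inspection. For $\con{idrec}\,\con{r}$ note that $\con{r}:\Id(A,a,b)$ implies $a=_gb$.

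(d) A conversion involves only a finite part of $g$. The rules are left-linear and do not overlap, since keys are closed and normal. Such a system is confluent (Klop 1980), by the constructive method of parallel reductions. Normal preterms are irreducible. $\qed$

{\flushleft\bf Proof of Lemma~\ref{canon}.} We use induction on $t$. We prove in addition that if $A$ is $\N_1$ or an $\Id$-, $\Sigma$- or $+$-type, then $t$ is a fully applied constructor of that type.

Suppose that $c\,a$ is a closed subterm of $t$, with $c$ an eliminator. By Lemma~\ref{struct}(b) the inductive hypothesis applies to $a$. If $c=\con{abort}$, then $a$ is a key of sort ${\bf 0}$. Otherwise $c\,a$ is a redex. Both are excluded, so there is no such subterm.

In the cases considered $t$ does not have a function shape. Being closed and normal, it is a constant applied to all its arguments. The constant is neither an eliminator nor $\con{val}$. So $t$ is a fully applied constructor or a key. By Lemma~\ref{struct}(b), the result type of the head is $=_gA$. This gives the conclusion; for $t=\con{S}\,a$ use the inductive hypothesis on $a$. $\qed$

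{\flushleft\bf Proof of Lemma~\ref{norm}.} This is the argument of Tait (1967), relativized to $G$. Call a normal preterm {\em inert} if it stays normal when applied to any normal arguments, and its head is not $\con{pair}$, $\con{inl}$ or $\con{inr}$. By recursion on shapes, call $t$ {\em computable} if $t\in G$ implies the following three conditions.
\begin{itemize}
\item $t$ reduces to a normal preterm.
\item If $t$ has a function shape, then $t\,a$ is computable for all computable $a$.
\item If $t$ has a product or sum shape, then it reduces to an inert preterm or to a constructor applied to computable arguments.
\end{itemize}
In proving that $t$ is computable we may thus assume $t\in G$, and then its subterms and reducts are in $G$ too. In particular computable preterms are closed under application.

{\em Step 1.} If $t$ reduces to a computable preterm, then $t$ is computable. This follows by induction on the shape.

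{\em Step 2.} An inert $t$ is computable, again by induction on the shape. Indeed, if $a$ is computable and $t\,a\in G$, then $a$ has a normal form $a'$. The preterm $t\,a'$ is inert, and Step~1 applies.

{\em Step 3.} If $t$ contains no constants and $\theta$ substitutes computable preterms for its free variables, then $t\theta$ is computable. Use induction on $t$. Let $t=\lambda x.b$ and $t\theta\in G$. Variables are inert, so $b\theta$ is computable and has a normal form. Hence so has $t\theta$. The condition on applications follows from Step~1.

{\em Step 4.} All constants are computable. For $\con{pair}$, $\con{inl}$ and $\con{inr}$ this is immediate. The other constants are inert, except $\con{val}$ and the eliminators different from $\con{abort}$. Let $c$ be one of these, let $a$ be computable, and assume $c\,a\in G$.

If $c$ is $\con{split}$ or $\con{case}$, then $c\,a$ reduces to an inert preterm, or to a redex whose contractum is computable by Step~3. Otherwise $a$ has shape $o$, and by Step~1 we may assume it normal. If $c=\con{val}$, then either $a$ is not closed and $c\,a$ is normal, or $a$ is closed and $c\,a$ reduces to a numeral by hypothesis. In the remaining cases $c\,a$ is inert or a redex. The contractum is computable by Step~3, where for $\con{rec}$ we use induction on the size of $a$.

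By Steps 3 and 4 every preterm is computable. So every member of $G$ reduces to a normal preterm. $\qed$

\end{document}
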